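\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\TWis}{\mathsf{TWis}_G}
\newcommand{\Gam}{\mathsf{Gam}}
\newcommand{\cK}{\mathcal{K}_G}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title{Exact Sampling and Normalizing Constants\\ for Truncated G-Wishart Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the truncated G-Wishart distribution, a prior on precision matrices under which neighboring areas have positive partial correlations. Smith, Wakefield and Dobra described the support of one Cholesky element given the others and based a Markov chain sampler on it. We extend their description to arbitrary blocks, correct it for diagonal elements, and then determine the distributions themselves in coordinates that are variation independent on every graph. For every odd value of the shape parameter $\delta$, the negated off-diagonal entries follow a finite mixture of products of gamma distributions, and the normalizing constant is a finite sum of positive terms. At the customary value $\delta=3$, the sum runs over the forests of the graph. For every real $\delta\ge2$ and every graph, the distribution can be sampled exactly in expected time polynomial in $\delta$ and the number of areas, uniformly in the scale matrix. We also find all parameter values for which the prior is proper.
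\end{abstract}

\section{Introduction}

Models for disease counts in small areas commonly represent unmeasured risk factors by Gaussian random effects. Adjacent areas tend to share these risk factors, so the precision matrix of the random effects is chosen to make neighbors positively associated \citep{besag}. A G-Wishart prior \citep{roverato,dobra} lets the strength of the association vary from one border to the next, but leaves its sign free. \citet{swd}, henceforth SWD, introduced the truncated G-Wishart distribution to fix the sign.

The restriction makes computation harder. The free elements of the Cholesky factor no longer range over a rectangle, and the normalizing constant was left unknown. The two theorems of SWD describe the interval in which one free element can move while the others are held fixed. They lead to a Metropolis--Hastings sampler with no bound on its convergence time, and ratios of normalizing constants are then estimated from long preliminary runs.

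We strengthen these theorems in three stages. First, we find the conditional support of any block of free elements. Second, we change coordinates so that every conditional support is $(0,\infty)$, and we identify the successive conditional distributions and the normalizing constant whenever $\delta$ is odd. Third, we show that independent, exact draws can be produced in expected polynomial time for all $\delta\ge 2$. This covers the whole range $\delta>2$ considered by SWD. None of the results requires the graph to be decomposable.

Section 2 fixes notation and reviews earlier work. Section 3 states the results and describes the samplers, Section 4 gives examples, and Section 5 discusses limitations. All proofs are in the supplementary material that follows Section 5.

\section{Background}

\subsection{Notation}

Let $G=(V,E)$ be a graph on $V=\{1,\dots,n\}$, and put $d=n+|E|$. Let $\cK$ be the set of symmetric positive definite matrices $K$ with $K_{ij}<0$ on edges and $K_{ij}=0$ on missing edges. It is an open convex cone of dimension $d$. The distribution $\TWis(\delta,D)$ has density
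\begin{equation}\label{density}
\frac{1}{I_2(G,\delta,D)}\,|K|^{(\delta-2)/2}e^{-\ell(K)},\qquad \ell(K)=\tfrac12\tr(KD),\qquad K\in\cK .
\end{equation}
Given independent centered Gaussian vectors $u_1,\dots,u_N$ with precision $K$, the posterior is $\TWis(\delta+N,D+\sum_r u_ru_r^T)$, so our results apply to posteriors too.

We call a symmetric matrix $D$ \emph{admissible} if its diagonal is positive and
\[
\lambda_{ij}:=1-\frac{D_{ij}}{\sqrt{D_{ii}D_{jj}}}>0\qquad\text{for all }(i,j)\in E .
\]
Every positive definite matrix is admissible. The rescaling $K_{ij}\mapsto\sqrt{D_{ii}D_{jj}}\,K_{ij}$ carries $\TWis(\delta,D)$ to $\TWis(\delta,\bar D)$, where $\bar D_{ij}=D_{ij}/\sqrt{D_{ii}D_{jj}}$, and it gives
\begin{equation}\label{scale}
I_2(G,\delta,D)=I_2(G,\delta,\bar D)\prod_i D_{ii}^{-(\delta+\deg i)/2}.
\end{equation}
We therefore describe distributions and samplers for $D$ with unit diagonal, and state normalizing constants for general $D$. Write $W_{ij}=-K_{ij}$ for $i\ne j$. When $D$ has unit diagonal,
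\begin{equation}\label{ell}
\ell(K)=\tfrac12\one^TK\one+\sum_{e\in E}\lambda_eW_e .
\end{equation}

Finally, $K=\Phi^T\Phi$ is the Cholesky factorization, with $\Phi$ upper triangular. The \emph{free} elements of $\Phi$ are those on the diagonal and those indexed by edges. A \emph{forest} is a set of edges containing no cycle, and isolated vertices count among its trees.

\subsection{Existing Results}

Without the sign restriction, the normalizing constant can be estimated by the method of \citet{atay}, and \citet{uhler} give exact, though intricate, expressions for general graphs. \citet{lenkoski} proposed a direct sampler, but \citet{tjelmeland} report evidence that it does not have the intended distribution. With the sign restriction, we know of no earlier formula for $I_2$ on general graphs and no earlier exact polynomial time sampler. Recent Bayesian work on this restriction replaces the Gaussian likelihood by a more tractable loss \citep{raha}.

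Our formulas draw on work in probability and mathematical physics. \citet{stz} evaluated the integral of $|K|^{-1/2}e^{-\tr K/2}$ over the diagonal of $K$ when the off-diagonal entries are fixed and nonpositive. The change of variables in Section 3.2 is theirs, and the case $\delta=1$ below is their identity combined with \eqref{ell}. Other half-integer powers of $|K|$ give partition functions of supersymmetric hyperbolic sigma models. For the power $1/2$, the partition function is known to enumerate forests \citep{caracciolo,bchs,crawford}. For the power $m-1/2$, \citet[Theorem 1.3]{crawford} showed that it is a polynomial of degree $m$ in each weight. He proved that its derivatives in a single weight are positive for orders up to $\lceil m/2\rceil$ and for order $m$, and are nonnegative for all orders under an extra hypothesis. A mixture representation needs more, namely that every coefficient of the multivariate polynomial be nonnegative. We prove this in Theorem~\ref{thm:odd}.

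Our general sampler uses the grid walk of \citet{ak} and the method of \citet{gobel} for turning a rapidly mixing finite chain into an exact sampler. The ingredient specific to our problem is a matrix inequality that removes all dependence on $D$.

\section{Methodology}

\subsection{Conditional Supports of the Cholesky Elements}

Put $a_{ij}=-\Phi_{ij}$ for $i<j$. The first formula below determines the non-free elements row by row, and the second defines one function of the free elements for each edge:
\begin{equation}\label{chol}
a_{ij}=\frac{\sum_{k<i}a_{ki}a_{kj}}{\Phi_{ii}}\quad\text{for }(i,j)\notin E,\qquad
g_{ij}=\frac{\sum_{k<i}a_{ki}a_{kj}}{\Phi_{ii}\,a_{ij}}\quad\text{for }(i,j)\in E .
\end{equation}

\begin{theorem}\label{thm:support}
For every graph and every ordering of its vertices, the free off-diagonal elements of $\Phi$ are negative on $\cK$. The vector of the logarithms of the absolute values of the free elements ranges over the set $\{g_e<1\text{ for all }e\in E\}$, which is open and convex in $\R^d$. Hence the conditional support of any block of free elements, given the rest, is open and convex on this scale. For one off-diagonal element it is an open subinterval of $(-\infty,0)$. For one diagonal element it is $(L,\infty)$, where $L=\inf\{\Phi_{ii}>0: g_e<1\text{ for all }e\in E\}$.
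\end{theorem}

The statement about one off-diagonal element is the conclusion of Theorem 1 of SWD. Their derivation treats each constraint as at most quadratic in that element, which is not always so. Take a star centered at vertex $1$, with $n\ge5$, and add the edge $(n-1,n)$. For $2\le i\le n-2$, the elements $a_{ij}$ have degree $2^{i-2}$ in $a_{12}$, so $g_{n-1,n}$ has degree $2^{n-3}$.

The statement about one diagonal element corrects Theorem 2 of SWD, whose lower limit for $\Phi_{ii}$ uses only the edges $(i,k)$. On the four-cycle with edges $12$, $13$, $24$ and $34$, we have $a_{14}=0$, and their limit for $\Phi_{22}$ is $0$. However,
\[
g_{34}=\frac{a_{12}\,a_{13}\,a_{24}}{\Phi_{22}\,\Phi_{33}\,a_{34}},
\]
so the true limit is $1$ when the other free elements have absolute value $1$.

\subsection{Variation Independent Coordinates}

The constraints disappear if we keep the diagonal of $\Phi$ but take the off-diagonal coordinates from $K$. Put $t_i=\Phi_{ii}^2$. Given $t$ and $W$, define recursively
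\begin{equation}\label{H}
H_{ij}=W_{ij}+\sum_{k<i}\frac{H_{ki}H_{kj}}{t_k}\quad(i<j),\qquad s_i=\sum_{j>i}H_{ij}.
\end{equation}
Thus $s_i$ depends only on $W$ and $t_1,\dots,t_{i-1}$. For $s\ge0$, let
\[
f_s(t)=\frac{1}{\sqrt{2\pi t}}\exp\Big\{-\frac{(t-s)^2}{2t}\Big\},\qquad t>0 .
\]
For $s>0$ this is the density of the reciprocal of an inverse Gaussian variable with mean $1/s$ and shape $1$. For $s=0$ it is the $\chi^2_1$ density.

\begin{theorem}\label{thm:coord}
Let $G$ be any graph.
\begin{enumerate}
\item[(a)] The map $K\mapsto(t,(W_e)_{e\in E})$ is a volume-preserving bijection from $\cK$ onto $(0,\infty)^d$. Its inverse is given by $\Phi_{ii}=\sqrt{t_i}$ and $\Phi_{ij}=-H_{ij}/\sqrt{t_i}$.
\item[(b)] The constant $I_2(G,\delta,D)$ is finite if and only if $\delta>0$ and $D$ is admissible.
\item[(c)] In that case, if $D$ has unit diagonal and $m=(\delta-1)/2$, the density of $(t,W)$ is
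\begin{equation}\label{factor}
\frac{(2\pi)^{n/2}}{I_2(G,\delta,D)}\prod_{e\in E}e^{-\lambda_eW_e}\prod_{i=1}^n t_i^{\,m}f_{s_i}(t_i).
\end{equation}
\end{enumerate}
\end{theorem}

Part (b) replaces the sufficient condition of SWD, which requires $\delta>2$, by a necessary and sufficient one. On the complete graph, admissibility is also the condition for the sign-constrained maximum likelihood estimate to exist \citep{slawski}.

When $\delta=1$, formula \eqref{factor} is already a sampler. We draw the $W_e$ independently from exponential distributions with rates $\lambda_e$, and then draw $t_i$ from $f_{s_i}$ for $i=1,\dots,n$. The cost is that of one Cholesky factorization. Integrating \eqref{factor} and using \eqref{scale} gives
\begin{equation}\label{I1}
I_2(G,1,D)=(2\pi)^{n/2}\prod_iD_{ii}^{-1/2}\prod_{(i,j)\in E}\big(\sqrt{D_{ii}D_{jj}}-D_{ij}\big)^{-1}.
\end{equation}

\subsection{Finite Mixtures and Normalizing Constants}

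For nonnegative weights $W$ on all pairs of vertices, define
\begin{equation}\label{Z}
Z_m(W)=\int_{(0,\infty)^n}\prod_{i=1}^n t_i^{\,m}f_{s_i}(t_i)\,dt .
\end{equation}
By \eqref{factor}, the edge weights have marginal density proportional to $Z_m(W)\prod_e e^{-\lambda_eW_e}$, with $W$ set to zero on missing edges. We write $W^k=\prod_eW_e^{k_e}$ and regard the exponent $k$ as a multigraph on $V$.

\begin{theorem}\label{thm:odd}
Let $\delta=2m+1$, where $m\ge0$ is an integer. Then $Z_m(W)=\sum_kc_kW^k$ is a polynomial with nonnegative rational coefficients. It has degree at most $m$ in each weight and total degree at most $m(n-1)$. For every graph $G$ and every admissible $D$,
\begin{equation}\label{Iodd}
I_2(G,\delta,D)=(2\pi)^{n/2}\prod_iD_{ii}^{-(\delta+\deg i)/2}\sum_{k\in\{0,\dots,m\}^E}c_k\prod_{e\in E}\frac{k_e!}{\lambda_e^{k_e+1}} .
\end{equation}
If $D$ has unit diagonal, the law of $W$ is obtained by choosing $k$ with probability proportional to its term in \eqref{Iodd}, and then drawing independent $W_e\sim\Gam(k_e+1,\lambda_e)$, where $\lambda_e$ is the rate. Given $W$ and $t_1,\dots,t_{i-1}$, the law of $t_i$ is a finite mixture of the generalized inverse Gaussian densities proportional to $t^jf_{s_i}(t)$, with integers $j\le m$.

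For $m=1$, the coefficient $c_k$ is $1$ if $k$ is a forest and $0$ otherwise.
\end{theorem}

The proof gives a recursion, \eqref{coef} below, that computes every $c_k$ without subtraction. At the value $\delta=3$ used by SWD, formula \eqref{Iodd} becomes
\begin{equation}\label{I3}
I_2(G,3,D)=\frac{I_2(G,1,D)}{\prod_iD_{ii}}\sum_{\text{forests }F\subseteq E}\ \prod_{e\in F}\frac1{\lambda_e}.
\end{equation}
In particular, $(2\pi)^{-n/2}I_2(G,3,I)$ is the number of forests of $G$. Counting forests is \#P-hard \citep{jvw}. So no formula for this constant can be evaluated exactly in polynomial time on all graphs, unless every problem in \#P can be.

\subsection{Sampling from the Truncated G-Wishart Distribution}

We begin with $\delta=3$, where sampling reduces to drawing forests and standard univariate variables. A \emph{random forest with weights $U$} is a forest $F$ chosen with probability proportional to $\prod_{e\in F}U_e$.

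\begin{enumerate}
\item Draw a random forest $F$ of $G$ with weights $1/\lambda_e$. Independently for each edge, draw $W_e$ from $\Gam(2,\lambda_e)$ if $e\in F$ and from $\Gam(1,\lambda_e)$ otherwise. Set $U=W$.
\item For $i=1,\dots,n$, do the following.
\begin{enumerate}
\item Draw a random forest on $\{i,\dots,n\}$ with weights $U$, and delete vertex $i$. For each remaining tree $A$, put $b_A=\sum_{j\in A}U_{ij}$.
\item Independently draw $\chi\sim\chi^2_3$ and variables $\tau_A$ with densities $\tau f_{b_A}(\tau)/(1+b_A)$. Set $t_i=\chi+\sum_Ab_A^2/\tau_A$.
\item Add $U_{ij}U_{ik}/t_i$ to $U_{jk}$ for all $i<j<k$.
\end{enumerate}
\item Return the matrix $K$ with coordinates $(t,W)$.
\end{enumerate}

\begin{proposition}\label{prop:three}
For admissible $D$ with unit diagonal, the output has distribution $\TWis(3,D)$.
\end{proposition}

A random forest can be drawn to within total variation distance $\varepsilon$ in time nearly linear in the number of edges and logarithmic in $1/\varepsilon$ \citep{anari}. Using such draws gives an error of at most $(n+1)\varepsilon$.

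The next theorem has no error and does not need $\delta$ to be an integer. We count as one operation each real arithmetic step, comparison, exponential or logarithm, and each uniform or gamma variate.

\begin{theorem}\label{thm:exact}
There is an algorithm that, given any graph $G$, any real $\delta\ge2$ and any admissible $D$, returns a matrix whose distribution is exactly $\TWis(\delta,D)$. Its expected number of operations is bounded by a fixed polynomial in $n$ and $\delta$, independently of $D$.

For the same inputs, $I_2(G,\delta,D)$ can be estimated within relative error $\varepsilon$, with probability at least $3/4$, in a number of operations polynomial in $n$, $\delta$ and $1/\varepsilon$.
\end{theorem}

Uniformity in $D$ is relevant to disease mapping. SWD take $D$ proportional to the covariance matrix of a proper conditional autoregression, and their hyperprior favors autocorrelation parameters near $1$. In that limit every $\lambda_e$ tends to $0$.

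\section{Examples}

If $G$ is a tree, the sum in \eqref{I3} is $\prod_e(1+\lambda_e^{-1})$, and the off-diagonal entries of $K$ are independent. If $G$ is a cycle, the sum is
\[
\prod_{e\in E}(1+\lambda_e^{-1})-\prod_{e\in E}\lambda_e^{-1}.
\]
For example, the four-cycle has $I_2(G,3,I)=60\pi^2$.

The triangle provides an independent check. It has seven forests. Dividing \eqref{I1} and \eqref{I3}, with $D=I$, by the usual Wishart constants gives $1/(4\pi)$ and $7/(24\pi)$. These should be the probabilities that three independent standard normal vectors in $\R^3$ and $\R^5$, respectively, have negative pairwise inner products. If the first two vectors make an obtuse angle $\pi-x$, the third succeeds with probability $x/(2\pi)$. The two probabilities are therefore
\[
\int_0^{\pi/2}\frac{x}{2\pi}\,\frac{\sin x}{2}\,dx=\frac1{4\pi},\qquad
\int_0^{\pi/2}\frac{x}{2\pi}\,\frac{3\sin^3x}{4}\,dx=\frac7{24\pi}.
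\]

\section{Discussion}

Although the sign restriction complicates the Cholesky parameterization, it leads to finite formulas on every graph. When $\delta$ is odd, the ratios of normalizing constants needed to update $D$ or $G$ in a hierarchical model are ratios of the explicit sums \eqref{Iodd}. These formulas concern the distribution \eqref{density}. The univariate model of SWD also fixes $K_{11}$, and we have not treated that conditional version.

Theorem~\ref{thm:exact} is a statement about complexity. The polynomial in its proof has high degree, and the explicit samplers for $\delta=1$ and $\delta=3$ are better suited to practice. The proof uses log-concavity of the density, which fails when $\delta<2$. We do not know whether exact sampling in polynomial time is always possible for $\delta\in(0,1)\cup(1,2)$. These values lie outside the range used by SWD, but Theorem~\ref{thm:coord} shows that they give proper priors.

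\appendix
\section{Supplementary Material: Proofs}

\subsection{Proof of Theorem \ref{thm:support}}

For $i<j$ we have $K_{ij}=\sum_{k<i}a_{ki}a_{kj}-\Phi_{ii}a_{ij}$. If $K\in\cK$, induction on $i$ shows that every $a_{ij}$ is nonnegative, and positive on edges. The conditions $K_{ij}=0$ and $K_{ij}<0$ are then the first formula in \eqref{chol} and the inequality $g_{ij}<1$. Conversely, positive values of the $\Phi_{ii}$ and the free $a_{ij}$ that satisfy all these inequalities give a matrix in $\cK$.

By induction on $i$ again, every $a_{ij}$ is a possibly empty sum of Laurent monomials in these positive values. The coefficients are positive, and the diagonal elements have nonpositive exponents. The same follows for every $g_e$. On the logarithmic scale, $g_e$ is thus a positive combination of exponentials of linear functions. It is continuous, convex, and nonincreasing in each diagonal coordinate. So the set $\{g_e<1\text{ for all }e\}$ is open and convex, and it is preserved when a diagonal coordinate increases. The density is positive on this set, so the conditional supports are its sections. \qed

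\subsection{Proof of Theorem \ref{thm:coord}}

(a) Fix nonnegative weights $W$ on all pairs. Any upper triangular $\Phi$ with positive diagonal can be written as $\Phi_{ii}=\sqrt{t_i}$ and $\Phi_{ij}=-H_{ij}/\sqrt{t_i}$ for unique $t$ and $H$. Then $K=\Phi^T\Phi$ has entries
\[
K_{ij}=\sum_{k<i}\frac{H_{ki}H_{kj}}{t_k}-H_{ij}\quad(i<j),\qquad K_{ii}=t_i+\sum_{k<i}\frac{H_{ki}^2}{t_k}.
\]
The off-diagonal entries equal $-W_{ij}$ exactly when \eqref{H} holds. By uniqueness of the Cholesky factorization, $t\in(0,\infty)^n$ parameterizes the positive definite matrices with these off-diagonal entries. Since $K_{ii}-t_i$ depends only on $W$ and $t_1,\dots,t_{i-1}$, the Jacobian is $1$.

(b) Suppose that $\delta>0$ and $D$ is admissible. We may take its diagonal to be $1$. Both terms of \eqref{ell} are nonnegative on the closure of $\cK$, and they vanish together only at $K=0$. By compactness of the section $\tr K=1$, we have $\ell(K)\ge c\tr K$ for some $c>0$. Each of the $d$ coordinates $t_i$ and $W_e$ is at most $\tr K$. Hence the integrand is at most
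\[
\prod_it_i^{\delta/2-1}\exp\Big\{-\frac cd\Big(\sum_it_i+\sum_eW_e\Big)\Big\},
\]
which is integrable.

If $\delta\le0$, the integral over $t_n$ diverges at $0$ for all values of the other coordinates. Now suppose that $\delta>0$ and $D$ is not admissible. Let $\mathbf e_i$ denote the coordinate vectors. Take $x=\mathbf e_i$ if some $D_{ii}\le0$. Otherwise take $x=\mathbf e_i/\sqrt{D_{ii}}-\mathbf e_j/\sqrt{D_{jj}}$ for an edge with $\lambda_{ij}\le0$. In both cases $x^TDx\le0$, and $K+uxx^T\in\cK$ for all $K\in\cK$ and $u>0$. Along this ray the integrand is at least a positive constant times $(1+u\,x^TK^{-1}x)^{\delta/2-1}$, which is not integrable in $u$. Tonelli's theorem gives $I_2=\infty$.

(c) We have $|K|=\prod_it_i$ and $\one^TK\one=\|\Phi\one\|^2=\sum_i(t_i-s_i)^2/t_i$. Substitute these expressions and \eqref{ell} into \eqref{density}, and use (a). \qed

\subsection{Proof of Theorem \ref{thm:odd}}

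\emph{Preliminaries.} The preceding change of variables gives
\[
Z_m(W)=(2\pi)^{-n/2}\int_{K\succ0}|K|^{m-1/2}e^{-\one^TK\one/2}\prod_idK_{ii},
\]
where the off-diagonal entries are fixed at $-W_{ij}$. Thus $Z_m$ does not depend on the ordering of the vertices.

Fix a vertex $v$. Put $w_a=W_{va}$ and $s=\sum_aw_a$. Let $W'$ be the weights on $V\setminus\{v\}$, and let $Z'_m$ be the function \eqref{Z} for that vertex set. Placing $v$ first in \eqref{H} gives
\begin{equation}\label{rec}
Z_m(W)=\int_0^\infty t^mf_s(t)\,Z'_m(W'+ww^T/t)\,dt,
\end{equation}
where only the off-diagonal entries of $ww^T$ are used.

For $s>0$ and an integer $j$, the moment $M_j(s)=\int_0^\infty t^jf_s(t)\,dt$ equals $\sqrt{2/\pi}\,e^ss^{j+1/2}\mathsf K_{j+1/2}(s)$, where $\mathsf K_\nu=\mathsf K_{-\nu}$ is the modified Bessel function of the second kind. Its closed form at half-integers gives, for $j\ge0$,
\begin{equation}\label{mom}
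M_j(s)=\theta_j(s):=\sum_{r=0}^j\frac{(2j-r)!}{r!\,(j-r)!\,2^{j-r}}\,s^r,\qquad M_{-j-1}(s)=s^{-2j-1}\theta_j(s).
\end{equation}
The first identity also holds at $s=0$. In particular $\theta_0=1$ and $\theta_1(s)=1+s$, and $Z_0=1$ by \eqref{rec}.

Let $m\ge1$. We prove the assertions about $Z_m$ by induction on $n$. For $n=1$ we have $Z_m=\theta_m(0)$. Let $n\ge2$. By the induction hypothesis, Taylor's formula is a finite sum,
\begin{equation}\label{taylor}
Z'_m(W'+ww^T/t)=\sum_{j\ge0}t^{-j}Q_j,\qquad
Q_j=\frac1{j!}\Big(\sum_{a<b}w_aw_b\frac{\partial}{\partial W'_{ab}}\Big)^jZ'_m(W').
\end{equation}
The polynomial $Q_j$ has nonnegative rational coefficients. It is homogeneous of degree $2j$ in $w$ and has total degree at most $m(n-2)+j$. For $s>0$, equation \eqref{rec} becomes
\begin{equation}\label{sum}
Z_m(W)=\sum_{j\ge0}M_{m-j}(s)\,Q_j .
\end{equation}
For $s=0$ it gives $Z_m=\theta_m(0)Z'_m$. So $Z_m$ is finite for all $W\ge0$.

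\emph{Step 1: $Z_m$ is a polynomial.} We reduce to two vertices, a device used by \citet{poudevigne}. Fix a pair $a,b$ and place these vertices last. In \eqref{H}, the quantities $s_1,\dots,s_{n-2}$ do not involve $W_{ab}$. Also $s_n=0$ and $s_{n-1}=W_{ab}+Y$, where $Y\ge0$ does not involve $W_{ab}$. Integrating out $t_n$ and $t_{n-1}$ gives
\[
Z_m(W)=\theta_m(0)\int\theta_m(W_{ab}+Y)\prod_{i\le n-2}t_i^{\,m}f_{s_i}(t_i)\,dt_i .
\]
Expand $\theta_m(W_{ab}+Y)$ in powers of $W_{ab}$. All terms are nonnegative and the total is finite, so $Z_m$ is a polynomial of degree at most $m$ in $W_{ab}$. This holds for every pair. Lagrange interpolation in each variable in turn shows that $Z_m$ is a polynomial in all the weights jointly.

\emph{Step 2: the total degree.} By \eqref{mom}, $M_j(s)=O(s^j)$ as $s\to\infty$ for every integer $j$. Hence \eqref{sum} gives $Z_m(uW)=O(u^{m(n-1)})$ as $u\to\infty$, for each $W$ with positive entries. Any homogeneous part of higher degree vanishes on the open orthant, and so is zero.

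\emph{Step 3: the signs of the coefficients.} The terms of \eqref{sum} with $j>m$ have powers of $s$ in the denominator, so they do not reveal the signs directly. We show that $v$ can be chosen so that they do not matter. Replace $w$ by $uw$ and let $u\to0$. For $j>m$, formula \eqref{mom} gives $M_{m-j}(us)=O(u^{2m+1-2j})$, so the corresponding term of \eqref{sum} is $O(u^{2m+1})$. It follows that the polynomial $Z_m-\sum_{j\le m}\theta_{m-j}(s)Q_j$ has no monomial of degree at most $2m$ in $w$. Therefore
\begin{equation}\label{coef}
c_k=\text{the coefficient of $W^k$ in }\sum_{j=0}^m\theta_{m-j}(s)\,Q_j
\qquad\text{if $v$ has degree at most $2m$ in $k$.}
\end{equation}
The right side is a nonnegative rational number. If $k$ has more than $m(n-1)$ edges, then $c_k=0$ by Step 2. Otherwise its average degree is less than $2m$, so some vertex has degree less than $2m$. Since $v$ was arbitrary, we may apply \eqref{coef} at that vertex. This completes the induction.

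\emph{Step 4: the case $m=1$.} If $k$ has $n$ or more edges, then it is not a forest and $c_k=0$. Otherwise it has a vertex $v$ of degree at most $1$. Only the term $(1+s)Z'_1$ of \eqref{coef} contributes, so $c_k$ is the coefficient in $Z'_1$ of $k$ with $v$ deleted. Deleting $v$ does not affect whether $k$ is a forest. The claim follows by induction, starting from $Z_1=1$ for $n=1$.

\emph{Step 5: the distributions.} Integrate \eqref{factor} over $t$, and then over $W$ one monomial at a time. Together with \eqref{scale}, this gives \eqref{Iodd} and the gamma mixture. By \eqref{rec} and \eqref{taylor} with $v=1$, the density of $t_1$ given $W$ is proportional to $\sum_jQ_j\,t^{m-j}f_{s_1}(t)$, where $Q_j\ge0$. Given also $t_1$, the remaining $t_i$ have a law of the same form with weights $W'+ww^T/t_1$. Iterating proves the assertion about $t_i$. \qed

\subsection{Proof of Proposition \ref{prop:three}}

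Step 1 of the algorithm gives $W$ its correct law by Theorem~\ref{thm:odd}. Step 2(c) is the update $W\mapsto W'+ww^T/t_1$ just described, so it suffices to check the draw of $t_1$ given $W$. Its target density is proportional to $tf_s(t)Z'_1(W'+ww^T/t)$.

Expand the forest polynomial $Z'_1$, and let $F_0$ be the set of edges at which the summand $W'_e$ is selected. The other selected edges form a forest after each tree of $F_0$ is contracted to a point. The total weight available between two trees $A$ and $B$ is $b_Ab_B/t$. The target density is therefore proportional to
\begin{equation}\label{star}
\sum_{F_0}\Big(\prod_{e\in F_0}W_e\Big)\,t f_s(t)\,Z_1(bb^T/t),
\end{equation}
where the last $Z_1$ has the trees of $F_0$ as its vertices, and $\sum_Ab_A=s$.

Consider a star with edge weights $b_A$, and its diagonal entries given these weights. By \eqref{rec}, the function $tf_s(t)Z_1(bb^T/t)$ is the unnormalized density of the diagonal entry at the center. Its integral is the forest polynomial of the star, which is $\prod_A(1+b_A)$. Now order the leaves first instead. By \eqref{H} and \eqref{Z}, the coordinates $\tau_A$ of the leaves and the coordinate $\chi$ of the center are independent, with densities proportional to $\tau f_{b_A}(\tau)$ and $\chi f_0(\chi)$. The diagonal entry at the center is $\chi+\sum_Ab_A^2/\tau_A$. This is the variable drawn in step 2(b).

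Thus \eqref{star} is a mixture of the laws in step 2(b), with weights proportional to $\prod_{e\in F_0}W_e\prod_A(1+b_A)$. A forest on $V$ is obtained from $F_0$ by joining vertex $1$ to each tree at most once. These weights are therefore the law of the forest that remains in step 2(a). \qed

\subsection{Proof of Theorem \ref{thm:exact}}

Let $L_W$ be the graph Laplacian, so that $x^TL_Wx=\sum_{i<j}W_{ij}(x_i-x_j)^2$. The first lemma is what makes the running time independent of $D$.

\begin{lemma}\label{lem:round}
If $K$ is positive semidefinite with off-diagonal entries $-W_{ij}\le0$, then
\[
K\preceq2nL_W+3n(\one^TK\one)I .
\]
\end{lemma}

\begin{proof}
Put $\sigma=\one^TK\one$. For $A\subseteq V$, put $y_A=\one_A^TK\one_A$ and $C_A=\sum_{i\in A,\,j\notin A}W_{ij}$. By the Cauchy--Schwarz inequality,
\[
y_A=C_A+\one_A^TK\one\le C_A+(y_A+\sigma)/2,
\]
so $y_A\le2C_A+\sigma$. Given $x$, relabel the vertices so that $x_1\ge\dots\ge x_n$. Then $x=\sum_k\Delta_k\one_{[k]}$, where $[k]=\{1,\dots,k\}$, $\Delta_k=x_k-x_{k+1}\ge0$ for $k<n$, and $\Delta_n=x_n$. Hence
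\[
x^TKx\le n\sum_k\Delta_k^2\,(2C_{[k]}+\sigma).
\]
Finally, $\sum_k\Delta_k^2C_{[k]}=\sum_{i<j}W_{ij}\sum_{i\le k<j}\Delta_k^2\le x^TL_Wx$, and $\sum_k\Delta_k^2\le(x_1-x_n)^2+x_n^2\le3\|x\|^2$.
\end{proof}

The second lemma combines the methods of \citet{ak} and \citet{gobel}. Its proof uses two published results.

\begin{enumerate}
\item[(F1)] Let $\Psi$ be log-concave on a convex body of diameter $\Delta$. If the body is partitioned into measurable sets $S_1,S_2,S_3$, with $S_1$ and $S_2$ at distance at least $\epsilon$, then $\int_{S_3}\Psi\ge(\epsilon/\Delta)\min\{\int_{S_1}\Psi,\int_{S_2}\Psi\}$ \citep{ak,ls}.
\item[(F2)] Let $P$ be an irreducible finite Markov chain that is reversible with respect to $\pi$ and has $P(z,z)\ge1/2$. Let $\phi$ be its conductance, the minimum of $\pi(S)^{-1}\sum_{z\in S,z'\notin S}\pi(z)P(z,z')$ over $0<\pi(S)\le1/2$. Then $|P^T(z,z')/\pi(z')-1|\le(1-\phi^2/2)^T/\min\pi$ for all $z,z'$ and every number of steps $T$ \citep{sj}.
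\end{enumerate}

\begin{lemma}\label{lem:uniform}
Let $B\subset\R^p$ be an open convex set that contains the open unit ball and lies in the concentric ball of integer radius $R$. An exactly uniform point of $B$ can be drawn with an expected number of operations and membership tests that is polynomial in $p$ and $R$.
\end{lemma}

\begin{proof}
\emph{Reduction to a finite distribution.} The gauge $\gamma(x)=\inf\{r>0:x\in rB\}$ is convex and $1$-Lipschitz, and $B=\{\gamma<1\}$. The function $\Psi(x)=\exp\{-2p(\gamma(x)-1)_+\}$ is log-concave. Since $r^{p-1}\le e^{p(r-1)}$ for $r\ge1$,
\[
\int\Psi=\vol(B)\Big(1+\int_1^\infty pr^{p-1}e^{-2p(r-1)}dr\Big)\le2\vol(B).
\]

Divide $[-R,R]^p$ into $J=(2Rp^2)^p$ cubes of side $\eta=p^{-2}$. For a cube with center $z$, let $\kappa(z)$ be the least integer $\kappa\ge1$ with $z\in(1+\kappa/p)B$. It is at most $Rp^2+1$, and that many membership tests find it. Put $\omega(z)=e^{-2\kappa(z)}$, and let $\pi$ be the probability vector proportional to $\omega$. Each cube has diameter at most $1/p$. So a cube that meets $B$ has $\kappa(z)=1$, and for every cube and every $x$ in it, $|\kappa(z)-p(\gamma(x)-1)_+|\le2$. Thus
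\begin{equation}\label{compare}
e^{-4}\le\omega(z)/\Psi(x)\le e^4 .
\end{equation}

Draw a cube from $\pi$ and a uniform point in it, and repeat until the point lies in $B$. The accepted point is uniform on $B$, because all cubes that meet $B$ have equal weight. Each attempt succeeds with probability $e^{-2}\vol(B)/\{\eta^p\sum_z\omega(z)\}\ge e^{-6}/2$. It remains to sample from $\pi$.

\emph{A rapidly mixing chain.} From $z$, move to each cube $z'$ that shares a facet with it with probability $\min\{1,\omega(z')/\omega(z)\}/(4p)$, and otherwise stay. This chain satisfies the hypotheses of (F2). Let $S$ be a nonempty proper set of cubes. Apply (F1) in $[-R,R]^p$, where $\Delta=2R\sqrt p$, taking $S_1$ to be the union of these cubes and $S_3$ to be the other points within distance $\epsilon$ of $S_1$. As $\epsilon\to0$, the quantity $\epsilon^{-1}\int_{S_3}\Psi$ tends to the integral of $\Psi$ over the facets separating $S$ from $S^c$. By \eqref{compare},
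\[
e^4\eta^{p-1}\sum_{\substack{z\in S,\ z'\notin S\\ \text{adjacent}}}\min\{\omega(z),\omega(z')\}\ \ge\ \frac{e^{-4}\eta^p}{\Delta}\min\{\omega(S),\omega(S^c)\}.
\]
Hence $\phi\ge e^{-8}/(8Rp^4)$. Also $\min\pi\ge e^{-2(Rp^2+1)}/J$. By (F2), these bounds determine a number $T$, polynomial in $p$ and $R$, such that the law $\mu$ after $T$ steps from a fixed cube satisfies $\mu\le(1+1/J)\pi$.

\emph{Removing the error.} The vector $\nu=(J+1)\pi-J\mu$ is nonnegative and sums to $1$, and $\pi=(J\mu+\nu)/(J+1)$. With probability $J/(J+1)$, run the chain for $T$ steps and return its state. Otherwise, list all $J$ cubes, compute $\pi$, compute $\mu$ by $T$ multiplications with the sparse transition matrix, and return a draw from $\nu$. The result has law $\pi$. The second branch costs $J$ times a polynomial and is taken with probability $1/(J+1)$, so the expected cost is polynomial.
\end{proof}

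We now prove the theorem. By rescaling, we may assume that $D$ has unit diagonal. Put
\[
\alpha=\delta/2-1\ge0,\qquad q=\lfloor n\alpha\rfloor+1,\qquad K_0=I+L_{1/\lambda},\qquad \beta=2\ell(K_0)=n+2|E|,
\]
where $L_{1/\lambda}$ is the Laplacian with weights $1/\lambda_e$ on $E$. The function $h(K)=(|K|/|K_0|)^{\alpha/q}$ is concave on $\cK$, because $|K|^{1/n}$ is concave and $0\le n\alpha/q<1$. Hence
\[
B=\{(K,y)\in\cK\times\R^q:\ \ell(K)<\beta,\ \ |y_j|<h(K)\text{ for }j=1,\dots,q\}
\]
is an open convex set of dimension $p=d+q$. We measure displacements $(X,y)$ from the point $(K_0,0)$ in the Euclidean norm given by
\[
\tr\big(K_0^{-1}XK_0^{-1}X\big)+\sum_{e\in E}\lambda_e^2X_e^2+\sum_jy_j^2 .
\]
An orthonormal basis can be computed, and membership in $B$ tested, in polynomially many operations.

\emph{An inner ball.} Suppose that $(X,y)$ has norm less than $1/2$, and put $K=K_0+X$. Then $K_0/2\prec K\prec3K_0/2$ and $1/2<\lambda_eW_e<3/2$. So $K\in\cK$, and \eqref{ell} gives $\ell(K)<3\ell(K_0)/2<\beta$. Also $h(K)\ge2^{-n\alpha/q}>1/2>|y_j|$. Thus $(K,y)\in B$.

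\emph{An outer ball.} Suppose that $(K,y)\in B$. By \eqref{ell}, $\one^TK\one<2\beta$ and $0<\lambda_eW_e<\beta$. Lemma~\ref{lem:round} gives $K\preceq6n\beta K_0$, and hence $h(K)\le6n\beta$. With $X=K-K_0$, the eigenvalues of $K_0^{-1}X$, the numbers $\lambda_eX_e$ and the $y_j$ are all at most $6n\beta$ in absolute value. So $(X,y)$ has norm at most $6n\beta\sqrt p$.

\emph{The sampler.} The ratio of the two radii is at most $12n^3\sqrt p$, since $\beta\le n^2$. Lemma~\ref{lem:uniform} therefore gives a uniform point $(K',y)$ of $B$ at an expected cost polynomial in $n$ and $\delta$. The matrix $K'$ has density proportional to $|K|^\alpha$ on $\{K\in\cK:\ell(K)<\beta\}$.

Write $K=r\Theta$, where $r=\ell(K)$. Lebesgue measure on $\cK$ is proportional to $r^{d-1}dr\,d\Theta$. Under both the law of $K'$ and $\TWis(\delta,D)$, the direction $\Theta$ has density proportional to $|\Theta|^\alpha$. Under $\TWis(\delta,D)$, the radius $r$ is independent of $\Theta$ and has distribution $\Gam(d+n\alpha,1)$. We draw such an $r$ independently and return $rK'/\ell(K')$, which has exactly the required distribution.

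\emph{The normalizing constant.} The same polar coordinates give
\[
I_2(G,\delta,D)=\Gamma(d+n\alpha+1)\,\beta^{-(d+n\alpha)}\,|K_0|^{\alpha}\,2^{-q}\vol(B),
\]
where the volume is taken in the original coordinates. \citet{dfk} estimate the volume of a convex body within relative error $\varepsilon$, with probability at least $3/4$, given a membership test and concentric inner and outer balls. Their cost is polynomial in the dimension, the ratio of the radii and $1/\varepsilon$. Applying their algorithm in the orthonormal basis, and multiplying by the Jacobian of the change of basis, completes the proof. \qed

\end{document}
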